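\documentclass{article}
\usepackage{amsmath,amssymb}

\title{Stretched exponential relaxation in a chain of\\ identical logistic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a weakly coupled chain of identical logistic maps, started from
random initial values, can relax as $\exp[-(t/\tau_0)^{1/3}]$ at arbitrarily
long times, and we obtain $\tau_0$ to leading order in the coupling. This happens
at infinitely many period-doubling points, which accumulate at the band-merging
crisis of the map from its chaotic side. Every local exponent between power law
($\beta=0$) and exponential ($\beta=1$) occurs among the sites, and we determine
how often. The equations contain neither noise nor disorder. The traps
responsible for the stretching are phase kinks left behind by the transient
dynamics.
\end{abstract}

The stretched exponential law $\exp[-(t/\tau_0)^\beta]$ fits data from glasses,
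polymers and many other complex materials~\cite{phillips}, but it has seldom been
derived from equations of motion. The best understood case is diffusion among
static random traps, where rare trap-free regions give $\beta=1/3$ in one
dimension~\cite{traps,sznitman}. Related arguments apply to disordered
magnets~\cite{vojta}. In these problems the disorder is part of the model.

Hunt, Gade and Mousseau~\cite{hgm} observed stretched exponential trap times in a
chain of diode resonators and in a chain of identical logistic maps, and proposed
that nonlinear dynamics alone can produce the law. Later simulations gave
exponents down to about $1/3$~\cite{smh,sm}, and similar fits describe persistence
on other networks~\cite{mg}. Static traps are mentioned as a possible explanation
in Refs.~\cite{sm,mg}, but no link with the equations was established. The rigorous
theory of weakly coupled expanding maps gives exponential decay~\cite{kl}. Here we
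give what is, to our knowledge, the first proof of stretched exponential dynamics
in the logistic chain. It yields the exponent, the time scale and the distribution
of local exponents. It concerns relaxation from a random start, at weak coupling
and at particular values of the nonlinearity. The stationary trap-time
distribution simulated in Ref.~\cite{hgm} is not covered.

We study the infinite chain
\begin{equation}
x_i(t+1)=\sum_jA_{ij}f(x_j(t)),\qquad f(x)=1-rx^2,\qquad r<2,
\end{equation}
where $A_{ii}=1-\alpha$, $A_{i,i\pm1}=\alpha/2$ and the other entries vanish. The
$x_i(0)$ are independent, with a common bounded density $\rho$ on $[-1,1]$. In the
variable $z=-rx$ the local map is $F(z)=z^2-r$ on $I=[-r,r]$.

Let $F$ have a cycle $a_k=a_{k+p}$ of period $p\ge2$ and multiplier $-1$. Put
$v_0=1$ and $v_{k+1}=2a_kv_k$, so that $v_{k+p}=-v_k$. A neighbor that is $m$ steps
ahead on the cycle displaces a site, to first order, by $\alpha H_k(m)/2$, where
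$H$ is the unique $p$-periodic solution of
\begin{equation}\label{H}
H_{k+1}(m)=2a_kH_k(m)+a_{k+1+m}-a_{k+1}.
\end{equation}
The damping caused by this neighbor is measured by
\begin{equation}\label{Gamma}
\Gamma(m)=-\frac1p\sum_{k=0}^{p-1}G_k(m),\qquad
G_k(m)=\frac{H_k(m)}{a_k}+\Big|\frac{v_{k+1+m}}{v_{k+1}}\Big|-1 .
\end{equation}
We call the cycle \emph{absorbing} if $\Gamma(m)>3$ for $m=1,\dots,p-1$. We verify
this at the end for $r=5/4$, for the period-three window, and for two infinite
families. One family accumulates from above at the band-merging crisis
$r=1.5437$. The other accumulates at $r=1.8929$, close to the value $1.890$ used in
Ref.~\cite{hgm}.

Let $q_m$ be the probability that an uncoupled site has $z(t)-a_{t+m}\to0$. We
assume that $q=\max_mq_m<1$, as is the case for uniform $\rho$, and set
$\kappa=-\ln q$. Relaxation is measured by the activity
\[
D_i(t)=|x_i(t+p)-x_i(t)| .
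\]
By the ergodic theorem, spatial averages $\langle\cdot\rangle$ are almost surely
equal to expectations. We write $1\pm\nu$ for a number between $1-\nu$ and $1+\nu$.

\medskip\noindent\textbf{Theorem.} {\itshape Let the cycle be absorbing and $q<1$.
For every $\nu\in(0,1)$ there is $\alpha_0>0$ such that the following holds for
each $\alpha\in(0,\alpha_0)$.

(i) For every $\mu>0$ and all large $t$,
\begin{equation}\label{main}
\langle D_i(t)^\mu\rangle=\exp\big[-(1\pm\nu)(\mu t/\tau_0)^{1/3}\big],\qquad
\tau_0=\frac{8}{27\pi^2\kappa^2\alpha}.
\end{equation}

(ii) For every $a\in(0,1/2)$, all large $t$ and all $y\in[t^a,t^{1-a}]$, the
fraction of sites with $D_i(t)\ge e^{-y}$ is
\begin{equation}\label{tail}
\exp[-(1\pm\nu)\kappa\ell_y],\qquad \ell_y=\pi\sqrt{\alpha t/(2y)} .
\end{equation}

(iii) Almost surely, each site satisfies
$D_i(t)\le\exp[-(1-\nu)\pi^2\kappa^2\alpha t/(2\ln^2t)]$ from some time on.}

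\medskip
Part (ii) describes the heterogeneity. Define a local exponent at time $t$ by
$D_i(t)=\exp(-t^{\beta_i})$. For every $\beta\in(0,1)$, the fraction of sites with
$\beta_i\le\beta$ has a logarithm of order $-t^{(1-\beta)/2}$. The average is
dominated by the sites with $\beta=(1-\beta)/2$, although by (iii) each fixed site
eventually relaxes faster than any stretched exponential. The whole range of
exponents thus coexists with an intermediate global one. This is the picture
anticipated in Ref.~\cite{hgm} for non-identical elements. The coupling is
essential, since an isolated map relaxes as $t^{-1/2}$.

The proof follows the rare-region idea of Ref.~\cite{traps}. We first show that the
transient ends quickly and leaves a frozen random pattern, of the kind discovered
numerically by Kaneko~\cite{kaneko}. We then show that the kinks of this pattern
absorb the period-doubling mode, and bound the nonlinear decay in a domain from
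both sides. Throughout, $C$ and $c$ are positive constants that may change from
line to line, and $\alpha\le1/2$ is chosen small after all other parameters have
been fixed.

We begin with coordinates near the cycle. Let $F_k(u)=2a_ku+u^2$. There are
polynomials $\chi_k(u)=u/v_k+O(u^2)$, with $\chi_{k+p}=-\chi_k$, such that
\begin{equation}\label{normal}
g_k(w):=\chi_{k+1}\circ F_k\circ\chi_k^{-1}(w)=w-bw^3+O(w^4),\qquad b>0 .
\end{equation}
Indeed, let $c_k$ be the periodic solution of $c_k=2a_kc_{k+1}+1/(2a_k)$. In the
coordinate $w=(u+c_ku^2)/v_k$ the map is $w-b_kw^3+O(w^4)$. The further change
$w\to w+c'_kw^3$, with $c'_{k+1}-c'_k=b_k-b$, replaces $b_k$ by its mean $b$.
Finally, $-6pb$ is the Schwarzian derivative of $F^p$ at $a_0$, which is negative.

For small $\delta$, the $p$ intervals $U_k=a_k+\chi_k^{-1}([-\delta,\delta])$ are
disjoint and avoid $0$, and $F$ maps $U_k$ into the interior of $U_{k+1}$. The
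coupling changes each step by at most $4\alpha$. Hence a site that enters one of
these intervals satisfies $z_i(t)\in U_{t+\theta_i}$ from then on, whatever its
neighbors do. We say that it is \emph{captured}, with \emph{phase}
$\theta_i\in\{0,\dots,p-1\}$.

\medskip\noindent\textbf{Lemma 1.} {\itshape Let the $z_i(0)$ be independent, with
densities bounded by $M$. For $0\le\alpha<\alpha_0(M)$, the probability that a
given site is not captured by time $t$ is at most $Ce^{-ct}$.}

\medskip\noindent\emph{Proof.} Let $\Omega\subset I$ be the compact set of points
that $F$ never brings into $\bigcup_kU_k$. Every attracting or parabolic cycle of a
quadratic polynomial attracts the critical point~\cite{milnor}. Hence $\Omega$
contains neither $0$ nor $\pm r$, and all its cycles are repelling. By Ma\~n\'e's
theorem~\cite{mane}, a compact invariant set of a $C^2$ interval map that has no
critical point and only repelling cycles is uniformly expanding. In particular,
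$\Omega$ has empty interior.

For a word $w$ of $n$ signs, let $Z(w)$ be the supremum of $|(F^n)'(z)|^{-1}$ over
the $z\in\Omega$ whose orbit begins with these signs, or $0$ if there is no such
point. Let $Z_n=\sum_wZ(w)$. By uniform expansion, $F^n$ maps a neighborhood of
$z\in\Omega$ onto a neighborhood of $F^n(z)$ of fixed radius, with bounded
distortion and with all intermediate images avoiding $0$ and the $U_k$. By
compactness, the image contains an interval of length at least $c$ that is captured
within a fixed time $T$. Its preimage has length at least $c|(F^n)'(z)|^{-1}$, has
the same word as $z$, and is captured between times $n$ and $n+T$. Different words
give disjoint preimages, so $\sum_nZ_n<\infty$.

Fix $N$, independently of $\delta$, with $Z_N\le1/8$. By continuity there is an
open neighborhood $\mathcal N$ of $\Omega$, bounded away from $0$, such that for
small $\alpha$
\begin{equation}\label{block}
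z_j(s)\in\mathcal N\quad\Longrightarrow\quad
\prod_{l=s}^{s+N-1}|2z_j(l)|^{-1}\le2Z(w)\le\tfrac14 ,
\end{equation}
where $w$ is the word of these $N$ values. Let $\sigma_j$ be the first time at which
$z_j\notin\mathcal N$. Capture follows within a bounded time, so it suffices to
estimate $P(\sigma_0\ge t)$. For this we may close the chain into a ring of $2t+1$
sites.

Let $N_0\le t$ be a large constant. Put $n_j=\min(\sigma_j,t)$ if $\sigma_j\ge N_0$,
and $n_j=0$ otherwise. Divide the initial conditions into classes according to the
numbers $n_j$ and the signs of $z_j(s)$ for $s<n_j$. On each class consider the map
$\Theta:z(0)\mapsto(z_j(n_j))_j$.

Take two solutions $z,\tilde z$ in one class with the same image, possibly equal to
each other. Set $Q_j(s)=z_j(s)+\tilde z_j(s)$ and $\lambda=4^{1/N}$. For
$s<s'\le t$,
\begin{equation}\label{split}
\prod_{l=s}^{s'-1}|Q_j(l)|\ge c\lambda^{s'-s}\quad(s'\le n_j),\qquad
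\prod_{l=s}^{s'-1}|Q_j(l)|\le C'\lambda^{(s'-s)/3}\quad(s\ge n_j),
\end{equation}
where only primed constants depend on $N_0$. The first bound follows from
(\ref{block}), since $|z+\tilde z|\ge2|z\tilde z|^{1/2}$ for numbers of equal sign.
For the second, the two values agree at time $n_j$, so for small $\alpha$ they are
captured with the same phase within a bounded time. After that
$|Q_j|\le2|a_k|(1+C\delta)$, and we take $\delta$ small.

Let $\mathcal L$ map an array $X_j(s)$, $0\le s\le t$, to the residuals
$X_j(s+1)-\sum_lA_{jl}Q_l(s)X_l(s)$ together with the values $X_j(n_j)$. Let
$\mathcal L_0$ be the same operator with $A$ replaced by the identity. It is
inverted by solving backward and forward from $n_j$ at each site. By (\ref{split}),
\[
\mathcal L_0^{-1}\mathcal L=1-\mathcal K,\qquad \|\mathcal K\|\le C'\alpha
\]
in the norm $\max_{j,s}\lambda^{-s/2}|X_j(s)|$. Since $\mathcal L(z-\tilde z)=0$,
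the map $\Theta$ is one-to-one on each class.

For $\tilde z=z$ we have $|\det\mathcal L|=|\det D\Theta|$. The block of
$\mathcal K$ on the indices $s\ge n_j$ is nilpotent, because solving forward uses
only earlier times. Eliminating this block leaves a Schur complement of size
$\sum_jn_j$ within $C'\alpha$ of the identity. Therefore
\[
|\det D\Theta|\ge(1-C'\alpha)^{\sum_jn_j}|\det\mathcal L_0|
=\prod_j\prod_{s<n_j}(1-C'\alpha)|2z_j(s)| .
\]
Now change variables by $\Theta$ in each class. A site with $n_j=0$ contributes the
integral of its density, which is at most $1$. By (\ref{block}), the sum over the
words of a site with $n_j=n>0$ contributes at most
$CM4^{-n/N}(1-C'\alpha)^{-n}\le CM2^{-n/N}$. Thus
\[
P(\sigma_0\ge t)\le CM2^{-t/N}\Big(1+CM\sum_{n\ge N_0}2^{-n/N}\Big)^{2t},
\]
which decays exponentially if $N_0$ is large. \hfill$\square$

\medskip
The case $\alpha=0$ shows that $\sum_mq_m=1$. Choose compact sets $B_m$ of initial
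values with uncoupled phase $m$, of probability close to $q_m$. For small $\alpha$,
a site starting in $B_m$ is captured with phase $m$ in a bounded time, whatever its
neighbors do. Conversely, $\theta_i=m$ requires $z_i(0)\notin B_{m'}$ for all
$m'\ne m$. Let $\kappa_+=(1+\nu/4)\kappa$, $\kappa_-=(1-\nu/4)\kappa$ and
$q_{m_0}=q$. We can then arrange that
\begin{equation}\label{runs}
P(B_{m_0})\ge e^{-\kappa_+},\qquad
P(\ell\text{ given sites share a phase})\le p\,e^{-\kappa_-\ell},
\end{equation}
and that $P(B_{m_1})>0$ for some $m_1\ne m_0$.

We turn to the dynamics within an arbitrary pattern $(\theta_i)$. A \emph{domain}
is a maximal run of equal phases, and a \emph{kink site} is an end site of a domain.
Let $d_i$ be the distance from $i$ to the nearest kink site. At site $i$ we write
$k=k_i=t+\theta_i$ and $m_\pm=\theta_{i\pm1}-\theta_i$. The next lemma is the usual
continuation from the uncoupled limit~\cite{mackay}.

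\medskip\noindent\textbf{Lemma 2.} {\itshape Every pattern carries a solution
$\zeta_i(t)=a_k+h_i(t)$ of period $p$ with, uniformly in the pattern,}
\begin{equation}\label{h}
h_i=\tfrac\alpha2[H_k(m_+)+H_k(m_-)]+O(\alpha^2),\qquad
|h_i|\le(C_0\alpha)^{d_i+1}.
\end{equation}

\noindent\emph{Proof.} The equation for $h$ is
\[
h_i(t+1)-2a_kh_i=h_i^2+\frac\alpha2\sum_{j=i\pm1}
\big[a_{k_j+1}-a_{k+1}+F_{k_j}(h_j)-F_k(h_i)\big].
\]
The left side is invertible on $p$-periodic sequences, site by site, because the
multiplier is not $1$. Assume the second bound in (\ref{h}). Since
$a_{k_j+1}=a_{k+1}$ when $d_i\ge1$, the right side is at most
$(C_0\alpha+C/C_0)(C_0\alpha)^{d_i+1}$ in modulus. For large $C_0$ and small
$\alpha$, iteration therefore preserves that bound and contracts in the supremum
norm. The terms of order $\alpha$ give (\ref{H}). \hfill$\square$

\medskip
Put $u_i=z_i-\zeta_i$, $W_i=\chi_{k_i}(u_i)$ and $\varepsilon=\sup_i|W_i|$. If all
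sites are captured, then $\varepsilon\le2\delta$. One time step is
$u_i'=\sum_jA_{ij}[F_{k_j}(u_j)+2h_ju_j]$, and the chain rule gives
\begin{equation}\label{jac}
\frac{\partial W_i'}{\partial W_j}=K_{ij}\,g'_{k_j}(W_j),\qquad
K_{ij}=A_{ij}\frac{\chi'_{k_i+1}(u_i')}{\chi'_{k_j+1}(F_{k_j}(u_j))}
\Big(1+\frac{h_j}{a_{k_j}+u_j}\Big).
\end{equation}
By (\ref{normal}), $1-4bw^2\le g_k'(w)\le1-2bw^2$. The estimates of $K$ that follow
hold on the whole cube $\varepsilon\le2\delta$.

Inside a domain, $K$ is close to a random walk. For $d_i\ge1$ let
$\bar u=\sum_jA_{ij}F_k(u_j)$ and
$1+\phi_{ij}=\chi'_{k+1}(\bar u)/\chi'_{k+1}(F_k(u_j))$. Lemma 2 gives
\begin{equation}\label{bulk}
K_{ij}=A_{ij}(1+\phi_{ij})+O(\alpha^24^{-d_i})>0,\qquad|i-j|\le1 .
\end{equation}
Here $\phi_{ii}=O(\alpha\varepsilon)$ and $\phi_{i,i\pm1}=O(\varepsilon)$. Expanding
about $\bar u$, the linear terms cancel in $\sum_jA_{ij}\phi_{ij}$. This sum and
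$\sum_jA_{ij}\phi_{ij}^2$ are therefore $O(\alpha\varepsilon^2)$, and so
$\sum_jA_{ij}(1+\phi_{ij})^s=1+O(\alpha\varepsilon^2)$ for each fixed real $s$.
H\"older's inequality, with $s=1/(1-\gamma)$ and $s=-\gamma/(1-\gamma)$
respectively, now shows that for $X_j\ge0$ and $1/2\le\gamma<1$
\begin{align}
\sum_jA_{ij}(1+\phi_{ij})X_j^{\gamma}
&\le e^{C_\gamma\alpha\varepsilon^2}\Big(\sum_jA_{ij}X_j\Big)^{\gamma},\label{up}\\
\sum_jA_{ij}(1+\phi_{ij})X_j^{1/\gamma}
&\ge e^{-C_\gamma\alpha\varepsilon^2}\Big(\sum_jA_{ij}X_j\Big)^{1/\gamma}.\label{down}
\end{align}

At a kink site there is a net loss. We have
$\chi_k'=(1+O(\delta))/v_k$ and $u_i'-F_k(u_i)=O(\alpha\delta)$, so (\ref{h}) and
(\ref{jac}) give
\[
\sum_j|K_{ij}|=1+\tfrac\alpha2[G_k(m_+)+G_k(m_-)]+O(\alpha\delta+\alpha^2).
\]
To average this over the cycle, define the periodic sequence $e_k(m)$ by $e_0(m)=0$
and $e_{k+1}(m)-e_k(m)=G_k(m)+\Gamma(m)$. Put
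$\eta_i(t)=1+\frac\alpha2[e_k(m_+)+e_k(m_-)]$, which equals $1$ when $d_i\ge1$.
Write $\min_{0<m<p}\Gamma(m)=3+4\vartheta$. For small $\delta$ and $\alpha$,
\begin{equation}\label{kink}
\sum_j|K_{ij}|\eta_j(t)\le[1-(\tfrac32+\vartheta)\alpha]\,\eta_i(t+1)
\qquad(d_i=0).
\end{equation}

\noindent\textbf{Lemma 3.} {\itshape There is a constant $L$ such that, for small
$\alpha$, every solution that is captured at all sites at time $t_0$ satisfies
$\varepsilon(t_0+s)^2\le C/(s+1)$. If no domain is longer than $\ell$, then for
every $\gamma\in[1/2,1)$}
\begin{equation}\label{gap}
\varepsilon(t_0+s)\le C\ell\,(s+2)^{C_\gamma}\Lambda_\ell^{\gamma s},\qquad
\Lambda_\ell=1-\alpha+\alpha\cos\frac{\pi}{\ell+2L+1}.
\end{equation}

\noindent\emph{Proof.} Let $\omega=\pi/(\ell+2L+1)$ and define
\[
S(d)=\frac{\sin[\omega(d+L)]}{\omega},\qquad\Psi(d)=S(d)-2^{-d},\qquad
\psi_i(t)=\eta_i(t)\Psi(d_i)^\gamma .
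\]
For $0\le d\le(\ell+1)/2$ and large $L$, the function $\Psi$ increases, lies
between $L/2$ and $L+d$, and has increments at most $2$. We claim that
\begin{equation}\label{super}
\sum_j|K_{ij}|\psi_j(t)\le
e^{C_\gamma\alpha\varepsilon^2}\Lambda_\ell^\gamma\,\psi_i(t+1)
\qquad\text{if }d_i\le(\ell-1)/2 .
\end{equation}
If $d=d_i\ge1$, one neighbor has distance $d-1$ and the other at most $d+1$. Hence
\[
\sum_jA_{ij}\Psi(d_j)\le\Lambda_\ell S(d)-\Big(1+\frac\alpha4\Big)2^{-d}
\le\Lambda_\ell\Psi(d)\Big[1-\frac{\alpha2^{-d}}{4(L+d)}\Big].
\]
Now apply (\ref{up}). The remainder in (\ref{bulk}) and the factors $\eta_j$ cause
relative errors $O(\alpha^24^{-d})$. The bracket absorbs them for small $\alpha$,
uniformly in $\gamma\ge1/2$.

If $d_i=0$, use (\ref{kink}). The off-diagonal entries are $O(\alpha)$ and
$\Psi(1)/\Psi(0)=1+O(1/L)$. For large $L$ the left side of (\ref{super}) is
therefore at most $(1-\alpha)\psi_i(t+1)\le\Lambda_\ell^\gamma\psi_i(t+1)$. We note
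for later use that this remains true if the off-diagonal terms are multiplied by
$e^{c_0}$, for a small fixed $c_0>0$.

The same argument, with $S\equiv L$ and $\gamma=1/2$, proves (\ref{super}) at all
sites with $\Lambda_\ell$ replaced by $1$. Rescale that $\psi$ to lie in $[1/2,1]$
and let $V=\sup_i|W_i|/\psi_i$, so that $\varepsilon\le V\le4\delta$. For
$0\le\sigma\le1$ we have $|g'(\sigma W_j)W_j|\le V\psi_j(1-b\sigma^2V^2/2)$.
Integrating (\ref{jac}) along the segment from $0$ to $W$ gives
\[
V(t+1)\le e^{C\alpha V^2}(V-bV^3/6)\le V-bV^3/8 .
\]
Thus $V^{-2}$ grows by at least $b/4$ per step, which is the first assertion. It
implies that $\varepsilon^2$, summed over $s$ steps, is at most $C\ln(s+2)$.
Iterating (\ref{super}), with $|g'|\le1$, then gives (\ref{gap}). \hfill$\square$

\medskip
We can now prove the upper bounds in the theorem. Fix $\gamma=1-\nu/8$. From here
on, constants may depend on $\alpha$ and $\gamma$. Call the sites $|i|\le(p+3)t$
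the \emph{window}, and suppose that they are all captured by a time $t_0\le t$. At
that time, replace the values outside the window by points of the cycle, each with
a phase different from that of its inner neighbor. This does not change $D_j(t)$
for $|j|\le pt$, and Lemma 3 applies to the modified solution. Also
$D_0(t)\le C[\varepsilon(t)+\varepsilon(t+p)]$, because $\zeta$ has period $p$.

Take $t_0=\lceil\sqrt t\,\rceil$ and $\ell=\lfloor(1-\nu/4)\ell_y\rfloor$. Since
$\ln\Lambda_\ell\sim-\pi^2\alpha/(2\ell^2)$, Lemma 3 gives $D_0(t)<e^{-y}$ for large
$t$, unless the window contains an uncaptured site or a domain longer than $\ell$.
By Lemma 1 and (\ref{runs}), these exceptions have probability at most
$Ct(e^{-c\sqrt t}+e^{-\kappa_-\ell})$. As $\ell=o(\sqrt t)$, this is the upper bound
in (\ref{tail}).

Similarly, the Borel--Cantelli lemma shows that, almost surely and for all large
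$t$, the window is captured by time $t_0$ and has no domain longer than
$(1+\nu/8)\kappa_-^{-1}\ln t+C$. For the domains it is applied along $t=2^j$.
Inserting this length in (\ref{gap}) proves (iii).

The lower bound needs more care, because $W$ takes both signs and cancellations must
be excluded. We compare two solutions that differ initially at one site. Set
\[
t_0=\lceil\ln^2t\rceil,\qquad R=t_0^2,\qquad
n=\lceil(1+\nu/4)\ell_y/2\rceil ,
\]
so that $R=o(n)$ and $R=o(y)$. Before choosing $\alpha$, fix a closed interval $J$
of positive probability, with uncoupled phase $m_0$, whose iterates avoid $0$. It
exists because the preimages of $0$ are countable. Let $J',J''\subset J$ be
disjoint closed intervals of positive probability.

We require $z_i(0)\in J$ for $0<|i|\le t_0$ and $z_i(0)\in B_{m_0}$ for
$t_0<|i|\le n$. On the next $R$ sites on each side we require $B_{m_1}$ and
$B_{m_0}$ in alternation, starting with $B_{m_1}$. These conditions have
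probability at least $e^{-2\kappa_+n-CR}$. Given them, the initial values are still
independent, with uniformly bounded densities. By Lemma 1 and (\ref{runs}), with
conditional probability tending to $1$, the sites of the window with $|i|>n+R$ are
captured by time $t_0$ and contain no run of $R$ equal phases. We require this too.
None of these conditions involves $z_0(0)$.

Take one solution with $z_0(0)\in J'$ and one with $z_0(0)\in J''$, both modified
outside the window as above. They have the same pattern. In it, $[-n,n]$ is a
domain, the sites $n\le|i|\le n+R$ are kink sites, and no other domain is longer
than $R$.

Up to time $t_0$ the difference obeys
$z_i'-\tilde z_i'=\sum_jA_{ij}(z_j+\tilde z_j)(z_j-\tilde z_j)$ and involves only
sites that started in $J$. At each step their factors $z_j+\tilde z_j$ have a
common sign and are bounded away from zero. So, with the two solutions suitably
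labeled, $\Delta=W-\tilde W$ is nonnegative at time $t_0$, and
$\Delta_0(t_0)\ge e^{-Ct_0}$. Afterwards $\Delta$ is propagated by the average of
(\ref{jac}) over the segment from $\tilde W$ to $W$. Below, $\varepsilon(s)$ is the
larger of the two norms.

We claim that for $t_0\le s\le t$
\begin{equation}\label{cone}
\Delta_i(s)\ge0\quad(|i|<n),\qquad
|\Delta_i(s)|\le\eta_i(s)\Delta_{n-1}(s)\quad(n\le i\le n+R),
\end{equation}
together with the mirror statement on the left. This holds at $t_0$. Suppose that it
holds for all $s<s'$. For those $s$, (\ref{bulk}) gives
\begin{equation}\label{edge}
\Delta_{n-1}(s+1)\ge[1-(\tfrac32+\vartheta)\alpha]\Delta_{n-1}(s)
+c\,\Delta_{n-2}(s).
\end{equation}
Indeed, for $s<n-1$ both $\Delta_{n-1}$ and $\Delta_n$ vanish. For $s\ge n-1$ we have
$\varepsilon^2\le C/n$. The diagonal coefficient is then $1-\alpha$ and the outer
one is $\alpha/2$, up to errors $O(\alpha\delta+\alpha^2)+o(1)$, whose total effect
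is less than $\vartheta\alpha$. The other rows with $|i|<n$ involve only
nonnegative terms. Hence $\Delta_i(s+1)\ge c\Delta_j(s)$ whenever $|i|,|j|<n$ and
$|i-j|\le1$, and the first part of (\ref{cone}) holds at $s'$.

It also follows that, for $|i|<n$ and $t_0\le s\le s'$,
\begin{equation}\label{return}
\Delta_i(s')\ge e^{-Ct_0}\Lambda_*^{(s'-s)/\gamma}\Delta_i(s),\qquad
\Lambda_*=1-\alpha+\alpha\cos\frac{\pi}{2n'},\qquad n'=n-t_0 .
\end{equation}
To see this, first let $|i|<n'$, and let $A_*$ be the restriction of $A$ to these
sites. Iterating (\ref{down}) gives
$\Delta_i(s')\ge t^{-C}[(A_*^{s'-s})_{ii}]^{1/\gamma}\Delta_i(s)$. Here we have used
$\sum\varepsilon^2\le C\ln t$, and $t\,4^{-t_0}\to0$ for the remainder in
(\ref{bulk}). All eigenvalues of $A_*$ are nonnegative. The largest is $\Lambda_*$,
with unit eigenvector $\cos(\pi i/2n')/\sqrt{n'}$. Thus
$(A_*^{s'-s})_{ii}\ge\Lambda_*^{s'-s}/n^3$, which proves (\ref{return}) at these
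sites. For $n'\le|i|<n$, spend at most $t_0$ steps moving to the nearest such site
and as many returning, at a cost $c$ per step. If $s'-s<2t_0$, simply stay at $i$.

For $n\le i<n+R$, the second part of (\ref{cone}) at time $s'$ follows from
(\ref{kink}) and (\ref{edge}). For $i=n+R$, take $\psi$ with $\ell=R$ and multiply it
by $e^{-c_0\min(i-n,R)}$. The new weight varies only around kink sites, so
(\ref{super}) still holds for all $i\ge n$. On this half-line $\Delta(t_0)=0$, and
the only source is $\Delta_{n-1}$. Therefore
\[
|\Delta_{n+R}(s')|\le t^Ce^{-c_0R}\max_{s<s'}\Lambda_R^{\gamma(s'-s)}\Delta_{n-1}(s)
\le e^{Ct_0-c_0R}\Delta_{n-1}(s').
\]
The last step uses (\ref{return}) and $\Lambda_R^\gamma\le\Lambda_*^{1/\gamma}$,
which holds because $R=o(n)$. Since $R=t_0^2$, the prefactor tends to zero. This
completes the induction.

Taking $i=0$, $s=t_0$ and $s'=t$ in (\ref{return}), we obtain
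\[
\Delta_0(t)\ge\exp\Big[-\frac{(1+o(1))\,y}{\gamma(1+\nu/4)^2}\Big]\ge e^{-(1-c)y}.
\]
This holds for every pair of starting points in $J'\times J''$. Consequently
$|W_0(t)|\ge\frac12e^{-(1-c)y}$ either for all $z_0(0)\in J'$ or for all
$z_0(0)\in J''$.

It remains to pass from $W$ to $D$. Since the multiplier is $-1$, for small $\delta$
and $\alpha$ we have $|u_i(t+p)+u_i(t)|\le\max_{|j-i|\le p}|u_j(t)|$. Hence
\[
|u_i(t)|\le\tfrac r2D_i(t)+\tfrac12\max_{|j-i|\le p}|u_j(t)| .
\]
Iterating $t$ times gives $|u_0(t)|\le r\max_{|j|\le pt}D_j(t)+C2^{-t}$. So with
probability at least $e^{-2\kappa_+n-CR}$, some site with $|j|\le pt$ has
$D_j(t)\ge e^{-y}$. By translation invariance, division by $2pt+1$ gives the lower
bound in (\ref{tail}). Part (ii) is proved.

For (i), take $a=1/4$. The sites with $D>\exp(-t^{1/4})$ contribute at most
$\exp(-ct^{3/8})$ to $\langle D^\mu\rangle$. Those with $D<\exp(-t^{3/4})$ contribute
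at most $\exp(-\mu t^{3/4})$. Divide the remaining range of $y=-\ln D$ into unit
intervals and use (\ref{tail}) together with
\[
\min_y(\mu y+\kappa\ell_y)=\tfrac32(\pi^2\kappa^2\alpha\mu t)^{1/3}
=(\mu t/\tau_0)^{1/3}.
\]
This gives the upper bound in (\ref{main}). The minimizing $y$, which is of order
$t^{1/3}$, gives the lower bound. Polynomial prefactors are harmless, since
$1\pm\nu$ enters the minimum with the power $2/3$. The theorem is proved.

We finally determine values of $r$ to which it applies. Let
$E_l=\prod_{k=1}^{l-1}2a_k$ and $E=E_p$, so that $2a_0E=-1$. With
$Y(m)=\sum_{l=1}^p(a_{l+m}-a_l)/E_l$, the solution of (\ref{H}) is
\begin{equation}\label{Hsol}
\frac{H_0(m)}{a_0}=-Y(m)E^2,\qquad
H_k(m)=E_k\Big[\sum_{l=1}^k\frac{a_{l+m}-a_l}{E_l}-\frac{Y(m)}2\Big]
\quad(1\le k<p).
\end{equation}
At $r=5/4$ the cycle is $(-1\pm\sqrt2)/2$, and $\Gamma(1)=7-\sqrt2>3$. The
period-three cycle doubles at $r\simeq1.76853$, where it is approximately
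$(0.0525,-1.7658,1.3494)$. Substitution gives $E\simeq-9.53$, $Y(1)\simeq3.67$ and
$Y(2)\simeq2.56$, and then $\Gamma(1)\simeq112$ and $\Gamma(2)\simeq77$. Both cycles
are absorbing.

For the infinite families, let $-\xi=(1-\sqrt{1+4r})/2$ be the negative fixed point
of $F$. Let $r_1\simeq1.543689$ and $r_2\simeq1.892911$ be the zeros of the
increasing functions
\[
\Phi_1(r)=r-\sqrt{r+\xi},\qquad\Phi_2(r)=r-\sqrt{r+\sqrt{r+\xi}} .
\]
At $r_j$ we have $F^j(-r)=\xi$, and $r_1$ is the band-merging crisis.

For $(r,a_0)$ in a small rectangle around $(r_j,0)$, set $a_p=a_0$ and
$a_k=\pm\sqrt{r+a_{k+1}}$ for $k=p-1,\dots,1$. Take the plus sign exactly when
$2\le k\le j+1$. Then $|2a_k|>1.09$ for $1\le k<p$, and the negative branch
contracts toward $-\xi$. As $p\to\infty$, we therefore have $a_1+r\to\Phi_j(r)$ and
$|E|\to\infty$ uniformly. If the rectangle is thin in $a_0$ and $p$ is large,
$a_1+r-a_0^2$ has opposite signs on one pair of opposite sides, and $2a_0E+1$ on the
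other pair. The Poincar\'e--Miranda theorem gives a common zero, which is a cycle of
period $p$ with multiplier $-1$. Shrinking the rectangle, we obtain such cycles with
$r\to r_j$. For $j=1$ and odd $p$ they lie above the crisis, since for $r\le r_1$
the map exchanges the bands $[-r,-\xi]$ and $[-\xi,\xi]$.

For these cycles $|E_l|$ increases geometrically. Hence $H_k/a_k$ for $1\le k<p$
and all the ratios $|v_l/v_k|$ are $O(|E|)$, and (\ref{Gamma}) and (\ref{Hsol}) give
\[
p\,\Gamma(m)=Y(m)E^2+O(p|E|).
\]
It thus suffices to bound $Y(m)$ below by a positive constant, uniformly in
$0<m<p$, for large $p$. Along any sequence of pairs $(p,m)$ with $p\to\infty$ we may
assume that $a_{1+m}\to z$. Then $z\in[-\sqrt r,\,r^2-r]$ with $r=r_j$, and by
dominated convergence
\begin{equation}\label{Y}
Y(m)\to\frac{(z+r)(3r-z)}{2r}+\sum_{l\ge2}\frac{F^l(z)-F^l(-r)}{(F^l)'(-r)} .
\end{equation}
The first term increases with $z$, and all iterates lie in $[-r,r^2-r]$.

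At $r_2$ the first term exceeds $0.96$. The modulus of the sum is at most
$[4(r-1)(1-1/(2\xi))]^{-1}<0.59$.

At $r_1$ the term of index $l$ has modulus at most $(2\xi)^{2-l}/(2r)$. These bounds
add up to less than $0.81$ for $l\ge2$, and to less than $0.48$ for $l\ge3$. If
$z\ge-1$, the first term exceeds $0.99$. If $z<-1$, it exceeds $0.57$, and the term
$l=2$ is positive, because $F^2(z)\le(r-1)^2-r<-\xi$ and $(F^2)'(-r)<0$.

The limit in (\ref{Y}) therefore exceeds $0.09$ in every case, and both families are
absorbing for all large $p$.

In conclusion, a chain of identical logistic maps has a true stretched exponential
asymptote, with $\beta=1/3$, at infinitely many values of the nonlinearity. The
transient, which is chaotic in the windows above the crisis, assigns random phases
to the sites. The resulting kinks then act as static traps for the period-doubling
mode. This mechanism produces both the global law and a spread of local exponents
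from $0$ to $1$, with no disorder in the equations. Whether the trap times of the
permanently chaotic state at $\alpha=1/4$ remain stretched at arbitrarily long times
is still open.

\end{document}
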